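# Scalarized Gauss-Bonnet black holes with a heavy scalar field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the scalarized black holes of scalar-tensor-Gauss-Bonnet gravity with scalar mass $m$ and coupling $\lambda^2[1-\exp(-\beta\varphi^2)]/2\beta$. The sequences computed numerically for $\beta=12$ leave the Schwarzschild family towards smaller masses and have larger entropy. We prove that a heavy field reverses both properties. For every $m>0$ we construct the solutions near the bifurcation point and express the critical value $\beta_c$ of $\beta$ by quadratures. It exceeds 12 whenever $m\lambda\ge4$, and it is asymptotic to $\beta_*=2^{3/2}3^{1/4}(m\lambda)^{3/2}$. Our main result holds at all amplitudes. If $m\lambda$ is large and $\beta/\beta_*$ stays below one, every scalarized black hole with monotone profile and hyperbolic axial perturbations lies in a narrow window *above* the bifurcation mass, and has *less* entropy than the Schwarzschild black hole of equal mass. The threshold $\beta_*$ is sharp. We also prove that these black holes exist, with an asymptotically sharp range $2m\lambda\varphi_H<1$ of horizon amplitudes.

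## I. Introduction

Extended scalar-tensor-Gauss-Bonnet (ESTGB) gravity couples a scalar field to the Gauss-Bonnet invariant while keeping the field equations of second order. Its black holes can carry scalar hair [1]. For couplings that are quadratic near $\varphi=0$, the Schwarzschild solution becomes unstable below a certain mass, and scalarized black holes branch off from it [2, 3].

The nature of this branch depends on the nonlinear terms. For a purely quadratic coupling it is radially unstable [4], and a quartic correction can stabilize it [5]. For a massless field and the Gaussian coupling used below, Herdeiro et al. found numerically that the branch changes direction at $\beta\approx3.2$ [6].

A scalar mass was included by Doneva, Staykov and Yazadjiev [7]. For $\beta=12$ they found that it moves the bifurcation point to smaller black hole masses. All their scalarized solutions lay below that point and were entropically preferred. Macedo et al. computed numerically, for a quadratic coupling, the self-interaction needed for stability as a function of the scalar mass [8]. Hod obtained the linear threshold for a heavy field by the WKB method [9]. A scalar potential was also seen to enlarge the region where axial perturbations lose hyperbolicity [10]. More recently, Parida determined the direction of the bifurcation by a weakly nonlinear expansion, for a quadratic Gauss-Bonnet coupling supplemented by a Ricci coupling and a potential [11]. Landau coefficients have also been derived for neutron stars [12]. These results are numerical, or else perturbative in the scalar amplitude.

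Our aim is to determine what happens to the scalarized black holes of [7] as the scalar mass grows, using the full nonlinear equations. Theorem 1 treats the neighbourhood of the bifurcation point for every $m$. Its amplitude expansion is in the spirit of [11, 12], and what it adds is an explicit bound and the asymptotic law for $\beta_c$. Theorem 2, the main result, treats heavy fields at arbitrary amplitude.

## II. Basic equations and formulation of the problem

We use the action of [7],

$$\frac1{16\pi}\int d^4x\sqrt{-g}\,\big[R-2\nabla_\mu\varphi\nabla^\mu\varphi-2m^2\varphi^2+F(\varphi)\mathcal R^2_{GB}\big],\qquad F=\frac{\lambda^2}{2\beta}\big[1-\exp(-\beta\varphi^2)\big],\tag{1}$$

with $m>0$ and $\beta\ge0$. For $\beta=0$ this means $F=\lambda^2\varphi^2/2$. We write $F_1=dF/d\varphi$ and $F_2=d^2F/d\varphi^2$.

For the metric $ds^2=-n^2dt^2+d\rho^2+r^2d\Omega^2$, with a dot denoting $d/d\rho$, the reduced Lagrangian is

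$$L=n(1+\dot r^2)+2r\dot r\dot n-nr^2(\dot\varphi^2+m^2\varphi^2)+4\dot F\dot n(1-\dot r^2).\tag{2}$$

We introduce

$$\begin{gathered}u=1-\dot r^2,\quad k=2\dot r\dot n/n,\quad q=2\dot nu,\quad e=r^2(\dot\varphi^2+m^2\varphi^2),\quad p=r^2(\dot\varphi^2-m^2\varphi^2),\\ H=r-4\dot r\dot F,\qquad I=1-4\ddot F,\qquad J=1-4\dot F\dot n/n.\end{gathered}\tag{3}$$

The Euler-Lagrange equations and the constraint of vanishing energy are

$$2H\ddot r=Iu-e,\tag{4}$$
$$H\ddot n/n+J\ddot r+Ik/2=-e/r,\tag{5}$$
$$(nr^2\dot\varphi)^{\cdot}=nr^2m^2\varphi+F_1\dot q,\tag{6}$$
$$kH=uJ+p.\tag{7}$$

These are the reduced equations of [7] in the proper distance coordinate. Axial perturbations are free of ghost and gradient instabilities when $H,I,J>0$, and their squared radial speed is $J/I$ [13].

The Hessian of $L$ in the velocities has determinant $8nr^2H^2(1-\Theta)$, where

$$\Theta=\frac{4F_1^2\,u\,(uJ+2kH)}{r^2H^2}.\tag{8}$$

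The system is therefore singular at $\Theta=1$. Equations (4) and (5) give

$$\frac{\dot q}n=-\frac{Iu(uJ+2kH)}{H^2}+e\Gamma,\qquad\Gamma=\frac{uJ+kH}{H^2}-\frac{2u}{rH}.$$

Inserting this in (6) and using (7), we obtain the exact equation

$$(1-\Theta)\ddot\varphi+\Big[\Big(1-\frac\Theta J\Big)\frac{\dot n}n+\frac{2\dot r}r\Big]\dot\varphi=m^2\varphi-F_1\mathcal G+\Theta\frac{F_2}{F_1}\dot\varphi^2,\tag{9}$$

$$\mathcal G=\frac{u(3u+2p/J)}{r^2H^2}-\frac{e\Gamma}{r^2}.$$

A black hole is a smooth solution on $\rho\ge0$ with $r,\varphi$ even, $n$ odd and $\dot n(0)>0$. At infinity $ru\to2M$, $n\to n_\infty>0$, and $\varphi,\dot\varphi$ decay exponentially. We use units with $r_H=1$ and normalize time by $\dot n(0)=1/2$. The parameters are then

$$\mu=mr_H,\qquad\alpha=\lambda^2/r_H^2,\qquad\alpha\mu^2=(m\lambda)^2,\qquad E=3\alpha-\mu^2.$$

The temperature is $T=1/(4\pi n_\infty)$ and the Wald entropy is $S=\pi(1+4F_H)$. Along smooth families $dM=T\,dS$ [14].

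**Monotone solutions.** We call a solution *monotone* if

$$\varphi>0,\qquad\dot\varphi\le0,\qquad\dot n>0,\qquad\Theta<1,\qquad\dot r>0\ \text{ for }\rho>0.$$

These conditions describe the fundamental, nodeless solutions. They imply $u>0$, since (4) gives $\dot u=\dot re/H>0$ at any zero of $u$. Consequently

$$H\ge r\ge1,\quad J\ge1,\quad0<u\le1,\quad\Big(\frac{2F_1u}{rH}\Big)^2\le\Theta<1,\quad\mathcal G\le\frac{3+4e}{r^4},\tag{10}$$

and the square bracket in (9) is positive.

**The horizon.** At $\rho=0$ we have $I=J=1-4F_1\ddot\varphi$, $k=J-e$ and $\Theta=4F_1^2(3J-2e)$. The scalar equation becomes

$$2\ddot\varphi=\mu^2\varphi-F_1(3J^2-4eJ+e^2+2e).\tag{11}$$

This is a quadratic equation for $\ddot\varphi(0)$, and its derivative with respect to $\ddot\varphi(0)$ is $2(1-\Theta)$. Thus $\Theta<1$ selects the root that is connected to the Schwarzschild solution, and $\Theta=1$ is the usual boundary of existence.

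Each root with $\Theta<1$ gives a local analytic solution that depends analytically on the data. To see this, set $X=(\dot r/\rho,\dot\varphi/\rho,\rho\dot n/n)$ and $Y=(r,\varphi)$. Then (4)–(6) form an analytic system $\rho\dot X=\mathcal V(\rho^2,X,Y)$, $\dot Y=\rho(X_1,X_2)$, and the root is a zero of $\mathcal V$ at $\rho=0$. Such a system has a unique analytic solution through that zero, analytic in the parameters, if $\partial_X\mathcal V$ has negative eigenvalues (see e.g. [15]).

Here the eigenvalues are $-1,-1,-2$. The combinations $X_3$ and $X_1+2F_1X_2$ each give $-1$. In the remaining direction, (6) linearizes to $(1-\Theta)(\delta\ddot\varphi+\delta X_2)=0$, which gives $-2$. The constraint (7) holds because the conserved energy vanishes at $\rho=0$.

**Integral identities.** Put $a=-\dot F$, $d=2ua/r$ and $v=\dot r-d$. Equation (4) is equivalent to

$$\dot r=v+d,\qquad2r\dot v=1-v^2+d^2-e.\tag{12}$$

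Hence $\mathcal M=r(1-v^2)$, which runs from $1$ to $2M$, obeys

$$\dot{\mathcal M}=d(u+\dot rd)+ve.\tag{13}$$

Equation (5) says that $(r\dot n+n\dot rJ)^\cdot=\dot r\dot n-ne/r$. It integrates to

$$\dot n+\frac{n\dot rJ}r+\int_0^\rho\frac{n(\dot r^2J+e)}{r^2}\,d\rho=\frac12.\tag{14}$$

Let $K=2F-\varphi F_1$. Multiplying (6) by $\varphi$ and integrating gives $\int ne=2F_H-\int2r\dot nd+\int K\dot q$. Combined with (13), this yields

$$2M=1+2F_H+\int_0^\infty\big[d(u+\dot rd-2r\dot n)+(v-n)e+K\dot q\big]d\rho.\tag{15}$$

The integrand is of fourth order in $\varphi$. Finally, (4), (5) and (7) give $(rH\dot n+2nua)^\cdot=2qa-nr^2\mu^2\varphi^2$. This leads to a Smarr relation (compare [6] for $m=0$),

$$n_\infty(2TS-M)=\int_0^\infty\big[n(e+r^2\mu^2\varphi^2)-K\dot q\big]d\rho.\tag{16}$$

## III. Analytical results

### A. Black holes near the bifurcation point

Let $N=1-1/r$, and let a prime denote $d/dr$. Static scalar modes of the Schwarzschild black hole obey

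$$(r^2N\psi')'=(\mu^2r^2-3\alpha/r^4)\psi.\tag{17}$$

A positive, regular, decaying solution exists for exactly one value $\alpha=\alpha_0(\mu)$. By the Rayleigh principle $\alpha_0$ increases with $\mu$. The equation $\mu^2\alpha_0(\mu)=(m\lambda)^2$ therefore fixes a unique $\mu_b$ and the bifurcation mass $M_b=\mu_b/2m$. Schwarzschild black holes are unstable for $M<M_b$ [7, 8].

We normalize $\psi(1)=1$ and put $z=-\psi'/\psi$. The existence of the mode requires $E>0$.

**Lemma.** For $r>1$ one has $\mu+1/r<z<E$, and $E^2-6E<6\mu^2$. If $\mu^2>3$, then also $z>E/r^2$ and $E^2-2E>6\mu^2$.

*Proof.* For a trial function $\tilde z>0$ set $D=r^2N\tilde z^2+3\alpha/r^4-\mu^2r^2-(r^2N\tilde z)'$. The function $r^2N(z-\tilde z)\psi\exp(-\int\tilde z)$ vanishes at both ends and has derivative $D\psi\exp(-\int\tilde z)$. Hence $D$ must change sign. A single change from $+$ to $-$ gives $z>\tilde z$, and a single change from $-$ to $+$ gives $z<\tilde z$. We use three trial functions:

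$$\begin{aligned}\tilde z&=\mu+1/r:&r^4D&=3\alpha-\mu^2r^5-\mu r^4-r^3,\\ \tilde z&=E:&D/(r^2N)&=E^2-\mu^2\textstyle\sum_{j=0}^5r^{-j}-E\big(r^{-1}+\sum_{j=1}^5r^{-j}\big),\\ \tilde z&=E/r^2:&r^2D/N&=E^2-E(1+r^{-1})-\mu^2\textstyle\sum_{j=-1}^4r^j.\end{aligned}$$

The first expression decreases. The second increases, so it is negative at $r=1$. The third is concave with initial slope $E-9\mu^2$, which is negative for $\mu^2>3$. It then decreases, and so it is positive at $r=1$. ∎

In particular $E=\sqrt6\,\mu+O(1)$ for large $\mu$, the regime treated by WKB in [9]. At the bifurcation point define

$$\Sigma=\int_1^\infty\frac{\psi^4}{r^4}dr,\qquad\mathcal N=\int_1^\infty r^2(N\psi'^2+2\mu^2\psi^2)\,dr,\qquad\beta_c=\frac{2P}{3\alpha\Sigma},$$

$$P=\frac{\alpha E}2+\int_1^\infty\psi^4\Big[\frac{12\alpha^2Nz^2}{r^4}-\frac{6\alpha^2}{r^7}+\alpha\Big(\frac{4N}r-\frac1{r^2}\Big)z^2-(2\alpha+r^3)Nz^3\Big]dr.\tag{18}$$

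The number $\beta_c$ depends only on $m\lambda$.

**Theorem 1.** For all $m>0$ and $\beta\ge0$, a smooth family of monotone black holes, labelled by small $\varphi_H>0$, bifurcates from the Schwarzschild solution at $M_b$. Along it

$$\frac M{M_b}=1+\frac{3\alpha\Sigma}{2\mathcal N}(\beta_c-\beta)\varphi_H^2+O(\varphi_H^4),\qquad\frac S{4\pi M^2}=1-3\alpha\Sigma(\beta_c-\beta)\varphi_H^4+O(\varphi_H^6).\tag{19}$$

For $m\lambda\ge4$ one has $\beta_c\ge\alpha(2E-9)>12$. As $m\lambda\to\infty$,

$$\beta_c/\beta_*\to1,\qquad\beta_*=2^{3/2}\,3^{1/4}\,(m\lambda)^{3/2}.$$

*Proof. Existence.* Continue the horizon solution to a fixed large radius $r_1$. For $r\ge r_1$, Eqs. (4), (7) and (9) are a first-order system for $(\varphi,\varphi',ru)$. It consists of the linear scalar equation with cubic corrections and a quadratic source for $ru$, with polynomially bounded coefficients. Contraction in exponentially weighted norms shows that its small decaying solutions form a smooth graph $\varphi'=-\varphi\,Z(\varphi,ru)$ at $r_1$, with $Z$ even in $\varphi$.

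After division by $\varphi_H$, the matching condition is smooth and even in $\varphi_H$. At $\varphi_H=0$ it is a Wronskian for (17). Its zero at $r_H=2M_b$ is simple, because $\mu^2r^2-3\alpha/r^4$ increases strictly with $r_H$. The implicit function theorem gives the family. Its members solve linear equations close to (17), and they inherit monotonicity from $\psi$.

*Expansion.* Write $n=v(1+\tau)$. To first order in $\varphi_H^2$, Eqs. (4), (7) and (12) give

$$\tau(1)=\mu^2\varphi_H^2,\qquad\tau'=r\varphi'^2+\frac{4F'}{r^3},\qquad2r\dot n=u\Big(1+\tau+\frac{4NF'}r\Big)+p.$$

Also $K=\alpha\beta\varphi^4/2$ and $q=r^{-3}$ to leading order. Define $Q=2M-\sqrt{1+4F_H}$, so that $S<4\pi M^2$ exactly when $Q>0$. Then (15) becomes

$$Q=2F_H^2+\int_1^\infty\Big[\frac{12NF'^2}{r^4}+\frac{2F'p}{r^2}+\tau\Big(\frac{2F'}{r^3}-e\Big)-\frac{3\alpha\beta\varphi^4}{2r^4}\Big]dr+O(\varphi_H^6).$$

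By (17), $2F'/r^3-e$ is the derivative of $2F/r^3-r^2N\varphi\varphi'$ to this order. Integrate that term by parts, and use $4\int z\psi^4dr=1$ and $4\int z\psi^4r^{-6}dr=1-6\int\psi^4r^{-7}dr$. The result is

$$Q=\big(P-\tfrac32\alpha\beta\Sigma\big)\varphi_H^4+O(\varphi_H^6),$$

which is the entropy formula in (19).

The first law gives $d\ln(S/M^2)=-(2TS-M)\,d\ln M/(TS)$. Here $TS\to1/4$, and $2TS-M=\mathcal N\varphi_H^2+O(\varphi_H^4)$ by (16). This yields the mass formula.

*Bounds.* Let $m\lambda\ge4$. Since $3(m\lambda)^2=\mu^2(\mu^2+E)$ and $E^2-6E<6\mu^2$, we have $\mu^2>3$. The Lemma and integration by parts give

$$\alpha\!\int\frac{z^2\psi^4}{r^2}\le\frac{\alpha E}4,\qquad2\alpha\!\int Nz^3\psi^4\le\frac{\alpha E^2}2\!\int\frac{\psi^4}{r^2}\le\frac{\alpha E}8,$$

$$\int r^3Nz^3\psi^4\le\frac{E^2}4\!\int(3r^2-2r)\psi^4\le\frac{E^2}{16\mu}\le\frac{\alpha E}8.$$

These three terms are compensated by the term $\alpha E/2$ in (18). Next, $7r^{-4}-6r^{-3}\ge1-10N$, and $\int N\psi^4r^{-4}\le E^{-1}\int Nz\psi^4r^{-2}\le\Sigma/4E$. Therefore

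$$12\int\frac{Nz^2\psi^4}{r^4}\ge3E\int\Big(\frac7{r^4}-\frac6{r^3}\Big)\frac{\psi^4}{r^4}\ge\Big(3E-\frac{15}2\Big)\Sigma.$$

Thus $P\ge\alpha^2\Sigma(3E-27/2)$, that is, $\beta_c\ge\alpha(2E-9)$.

The Lemma also gives $108(m\lambda)^2<(E^2+4E)(E^2-2E)$, so $E>6.2$. Then $3\alpha^2-E\alpha=(m\lambda)^2\ge16$ gives $\alpha>3.55$. Hence $\beta_c>12$.

For large $\mu$, the Lemma shows that $z/E\to1$ on the scale $r-1\sim1/E$, and it supplies exponential domination. Hence $P\sim\frac34\alpha^2$ and $\Sigma\sim1/4E$. It follows that $\beta_c\sim2\alpha E\sim\beta_*$. ∎

### B. Black holes with a heavy scalar field

The expansion (19) says nothing about finite amplitudes. The branch could turn around, or disconnected solutions could appear, and both happen for a massless field [6]. The next theorem settles this for heavy fields.

**Theorem 2.** Fix $s<1$. For all sufficiently large $m\lambda$ and all $0\le\beta\le s\beta_*$, the following statements hold.

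(a) Every monotone black hole with $\beta\varphi_H^2\le1$ satisfies

$$M_b<M<M_b\Big(1+\frac1{2\sqrt{m\lambda}}\Big),\qquad S<4\pi M^2,\qquad2m\lambda\varphi_H\le1+O\big((m\lambda)^{-1/2}\big).$$

(b) Every monotone black hole with $\beta\varphi_H^2>1$ has $I<0$ somewhere. Its axial perturbation equation is therefore not hyperbolic.

(c) Given $A_0<1$, and for $m\lambda$ large enough depending on $A_0$, there is a monotone black hole with $H,I,J>0$ for every $\varphi_H$ with $0<2m\lambda\varphi_H\le A_0$.

By Theorem 1, part (a) fails for every $s>1$. We prove (a) and (b) here, and (c) in Sec. III C.

Put $\eta=(m\lambda)^{-1/2}$ and $\delta=\alpha\varphi_H^2$, so that $\beta\le C\eta^{-3}$. The constants $C,c>0$ do not depend on the parameters or on the solution. We write $\tilde O(f)$ for a quantity bounded by $C\exp(C\rho)f$. The subscript $0$ refers to the Schwarzschild functions of $\rho$:

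$$r_0=1+\rho^2/4+\dots,\qquad n_0=\dot r_0,\qquad u_0=2r_0\dot n_0=1/r_0,\qquad q_0=r_0^{-3}.$$

Steps 1–4 use only $\beta\varphi_H^2\le1$ and monotonicity on an initial interval $[0,\rho_*)$, with $\rho_*>\sqrt\eta$ for (26).

**Step 1: the horizon.** Multiplying (11) by $4F_1$ gives

$$4(m\lambda\varphi_H)^2\exp(-\beta\varphi_H^2)+2(J-1)=\Theta\Big[J+\frac{e(e+2-2J)}{3J-2e}\Big].$$

Since $J\ge1$ and $0<e\le J$, the fraction is at most $\min(1,e^2)$. Therefore

$$4(m\lambda\varphi_H)^2\exp(-\beta\varphi_H^2)\le1+\min(1,e_H^2).\tag{20}$$

It follows that $\varphi_H\le C\eta^2$ and $\beta\varphi^2\le C\eta$. Thus $F_1=\alpha\varphi(1+O(\eta))$ and $F_2=\alpha(1+O(\eta))$.

The left side of (9) is nonpositive at the horizon, so (10) gives $\mu^2\le3\alpha+4(m\lambda\varphi_H)^2$. From (10) we also have $2F_1<1$ at the horizon. Hence

$$E\ge-C,\qquad\alpha\ge c\eta^{-2},\qquad\delta\le C/\alpha,\qquad\mu^2\varphi_H^2\le C\delta.\tag{21}$$

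Now (20) gives the amplitude bound in (a).

**Step 2: the scalar gradient.** Let $\Lambda$ be the maximum of $\dot\varphi^2$ on a compact initial interval. By (10),

$$\mu^2\varphi-F_1\mathcal G\ge-B\varphi,\qquad B=|E|+C+4\alpha\Lambda.$$

Where $\Theta\le1/2$, Eq. (9) gives $\ddot\varphi\ge-2B\varphi$. Where $\Theta>1/2$, its last term is at least $\dot\varphi^2/4\varphi$, so $\ddot\varphi\ge0$ as soon as $\dot\varphi^2\ge4B\varphi^2$.

Thus $\dot\varphi^2+2B\varphi^2$ cannot increase where $\dot\varphi^2\ge4B\varphi^2$, and elsewhere it is at most $6B\varphi_H^2$. So $\Lambda\le6B\varphi_H^2$. The term $24\delta\Lambda$ on the right can be absorbed, and we obtain

$$\dot\varphi^2\le C(|E|+1)\varphi_H^2,\qquad a^2\le C\delta,\qquad e\le C\delta r^2.\tag{22}$$

This argument needs no lower bound on $1-\Theta$.

**Step 3: the metric.** In (12) we have $\int d\le2F_H\le\delta$ and $d^2+e\le C\delta r^2$. Gronwall's inequality gives

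$$v-n_0=\tilde O(\delta\rho),\qquad r-r_0=2(F_H-F)+\tilde O\big(\delta(\rho^2+\delta)\big).\tag{23}$$

Put $\omega=\rho a+2a^2$, and let $\mathcal R$ stand for any term that is $\tilde O\big((\rho^2+\delta)(\omega+\delta)\big)$. Since $d=2a\,[1+\tilde O(\rho^2+\delta)]$, we have $\dot r^2=n_0^2+2\omega+\mathcal R$.

By (14), $0\le1/2-\dot n=\tilde O(\rho^2+\delta)$. Subtract from (14) its Schwarzschild version, using $nJ=n+4a\dot n$. This gives

$$\dot n-\dot n_0=-2\omega+\mathcal R+O\Big(\dot r|n-n_0|+\int\dot r^2|n-n_0|\Big).$$

We have $\int_0^\rho\omega\le C\delta\rho$, so a second use of Gronwall's inequality yields

$$n-n_0=\tilde O(\delta\rho),\qquad\dot n=\dot n_0-2\omega+\mathcal R,\qquad u=u_0-2\omega+\mathcal R,\tag{24}$$

$$q=q_0-6\omega+\mathcal R.\tag{25}$$

**Step 4: the horizon radius and the decay.** Let $h=\exp(-\beta\varphi^2)$. Because $\varphi$ is a positive solution of (6), Picone's identity gives

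$$\int nr^2(\dot w^2+\mu^2w^2)\ge-\alpha\int h\dot qw^2$$

for $w=1-\rho^2/\eta$ on $[0,\sqrt\eta]$. On this interval $nr^2=\frac12\rho(1+O(\eta))$, so the left side is at most $C+\mu^2\eta(1+C\eta)/12$.

By (25), $\frac34\rho^2-C\eta^2\le1-q\le C\eta$ there. The monotone function $h$ equals $1-O(\eta)$. After integration by parts, the right side is therefore at least $\alpha(\eta/4-C\eta^2)$. With (21) we conclude that

$$-C\le E\le C_0\mu,\qquad\mu=3^{1/4}\eta^{-1}(1+O(\eta)).\tag{26}$$

Put $\chi=\varphi/\varphi_H$. Then (22) improves to

$$|\dot\chi|\le C\sqrt\mu,\qquad a\le C\delta\sqrt\mu\,\chi,\qquad\delta\le C\eta^2.\tag{27}$$

Moreover, (9) and (10) give $(1-\Theta)\ddot\varphi\ge(\mu^2-3\alpha/r^4-C)\varphi$. For $\rho\ge C\sqrt\eta$ this implies $\ddot\varphi\ge c\mu^2\min(\rho^2,1)\varphi$. Since $\dot\varphi\le0$, comparison with a hyperbolic cosine on $[\rho/2,\rho]$ gives

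$$\chi\le C\exp\big[-c\mu\min(\rho^2,\rho)\big].\tag{28}$$

This decay absorbs the factors $\exp(C\rho)$ in all the integrals below.

**Step 5: the near-horizon limit.** It suffices to take any sequence of black holes with $\eta\to0$ and to prove (a) along a subsequence. Define

$$\kappa=\sqrt6\,\mu,\quad x=\sqrt\kappa\,\rho,\quad y=\frac{x^2}4,\quad\varepsilon=\frac E\kappa,\quad A=\sqrt{12}\,\alpha\varphi_H,\quad b=\frac\beta{4\alpha\kappa}.$$

Up to factors $1+O(\eta)$, we have $A=2m\lambda\varphi_H$ and $b=\beta/2\beta_*$. Along a subsequence the parameters converge to limits with $\varepsilon\ge0$, $0\le A\le1$ and $b\le s/2<1/2$. By (27) and (28), $\chi$ converges uniformly to a nonincreasing, decaying function that is Lipschitz in $x$ and has $\chi(0)=1$.

On compact subsets of $x>0$, Step 3 and (27) give

$$J=1+O(\eta),\qquad\Theta=A^2\chi^2+O(\eta),\qquad\mathcal G=3-\tfrac92\rho^2+O(\eta^2).$$

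Equation (9) thus reads

$$(1-\Theta)\chi_{xx}+\frac{1-\Theta/J}x\chi_x-A^2\chi\chi_x^2=(y-\varepsilon+bA^2\chi^2)\chi+O(\eta).\tag{29}$$

The limit cannot satisfy $A\chi=1$ on an interval. If it did, we could touch the approximating profiles from above and from below by parabolas centred at any interior point. At the contact points $\chi_x\to0$ and $0<1-\Theta\to0$, while $\chi_{xx}$ is bounded from the respective side. Equation (29) would then force $y-\varepsilon+b=0$ throughout the interval, which is impossible.

Hence $\sigma=\sqrt{1-A^2\chi^2}$ is positive for $y>0$, and the convergence there is locally $C^2$. The limit solves

$$\sigma\,(y\sigma\chi_y)_y=(y-\varepsilon+bA^2\chi^2)\chi.\tag{30}$$

It is positive, by uniqueness for this equation.

The key observation is that (30) has a Riccati form with a source of simple sign. Set

$$\zeta=-\sigma\chi_y/\chi\ge0,\qquad\xi=y(\zeta-1),\qquad g=\sigma+bA^2\chi^2.$$

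Then

$$\sigma\xi_y=(\zeta+1)\xi+\varepsilon-g,\qquad\xi(0^+)=0.\tag{31}$$

With $W=\chi\exp(-\int_1^ydy/\sigma)$ this becomes $(\xi W)_y=W(\varepsilon-g)/\sigma$, and $\xi W\to0$ at infinity. Since $b<1/2$, the function $g$ is nondecreasing in $y$. If $A>0$, then $g<1$.

We claim that $\xi\ge0$. On the half-line where $\varepsilon\le g$, the product $\xi W$ decreases to zero, so the claim holds there. Suppose that $\xi(y_1)<0$ at some other point. Then $\varepsilon>g$ and $-y\le\xi<0$ on all of $(0,y_1]$. Equation (31) gives $\sigma\xi_y\ge\varepsilon-g(y_1)-2y>0$ near $y=0$, which contradicts $\xi(0^+)=0$.

If $\varepsilon>g$ held everywhere, $\xi W$ would increase strictly to zero, contrary to the claim. If $A=0$, then $g=1$ and $\xi W$ vanishes at both ends. We have shown that

$$\zeta\ge1;\qquad\varepsilon<1\ \text{ if }A>0;\qquad\varepsilon=1,\ \chi=\exp(-y)\ \text{ if }A=0.\tag{32}$$

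**Step 6: the entropy.** By (23) and (24), the first term in the integrand of (15) is

$$6\rho a^2+16a^3-4a(F_H-F)+a\mathcal R.$$

Its third piece integrates to $-2F_H^2$. In $Q$ this cancels the quadratic term from the expansion of $\sqrt{1+4F_H}$.

By (27) and (28), the integrals of $a^3$, $a\mathcal R$ and $(v-n)e$ are $O(\eta\delta^2)$. So is $\int K(\dot q-\dot q_0)=-\int\dot K(q-q_0)$, because $|\dot K|=2\beta\varphi^2a\le C\eta a$. Hence

$$Q=\int(6\rho a^2+K\dot q_0)\,d\rho+O(\eta\delta^2).$$

Dominated convergence gives

$$\frac Q{\delta^2}\to12\int y\chi^2\chi_y^2\,dy-6b\int\chi^4dy=12\int y\chi^4\,\frac\zeta\sigma\Big(\frac\zeta\sigma-2b\Big)dy.\tag{33}$$

The limit is positive, since $\zeta/\sigma\ge1>2b$. Therefore $S<4\pi M^2$, and $1<2M\le1+C\delta$.

At $A=0$ the limit (33) equals $\frac34(1-2b)$. This agrees with the heavy-field limit of (18) and (19).

**Step 7: the mass.** Let $\psi$ be the zero mode at the same $\mu$, regarded as a function of $r_0(\rho)$, and put $\varepsilon_0=(3\alpha_0(\mu)-\mu^2)/\kappa$. By the Lemma, $\varepsilon_0\to1$, $\psi\to\exp(-y)$ in $C^1$ on bounded sets, and $\psi$ obeys the bounds stated for $\chi$ in (27) and (28).

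If the limit of $A$ is positive, (32) gives $\varepsilon<\varepsilon_0$ eventually. If $A\to0$, we test (6) with $\psi$ and (17) with $\varphi$, and subtract:

$$(\alpha-\alpha_0)\!\int\!\varphi\psi|\dot q_0|=\!\int\!(nr^2-n_0r_0^2)(\dot\varphi\dot\psi+\mu^2\varphi\psi)-\!\int\!(\psi F_1)^\cdot(q-q_0)+\!\int\!\psi(\alpha\varphi-F_1)|\dot q_0|.$$

Divide by $A^2\varphi_H=12\alpha\delta\varphi_H$. By (23) and (24), the first term on the right is $O(\eta)$. By (25), the second tends to $-2\int y\exp(-4y)\,dy=-1/8$. The third tends to $b/4$. The left side is $(\frac12+o(1))(\varepsilon-\varepsilon_0)/A^2$. Thus

$$(\varepsilon-\varepsilon_0)/A^2\to(2b-1)/4<0.$$

In both cases $\alpha<\alpha_0(\mu)$, which means $\mu>\mu_b$. In the original units, $M>r_H/2>M_b$.

For the upper bound, regard $E=3(m\lambda)^2/\mu^2-\mu^2$ as a function of $\mu$. Its slope is $-4\mu(1+O(\eta))$, and its value at $\mu_b$ is $\sqrt6\,\mu_b+O(1)$. Since $E\ge-C$, we get $\mu-\mu_b\le\sqrt6/4+O(\eta)$. Therefore

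$$M/M_b-1\le2^{-3/2}3^{1/4}\eta+O(\eta^2)<\eta/2.$$

This proves (a).

**Proof of (b).** Suppose that $I\ge0$ everywhere. Then $(\dot F^2-F/2)^\cdot=2\dot F(\ddot F-1/4)\ge0$, and so $\dot F^2\le F/2$.

Since $\varphi_H>\beta^{-1/2}\ge c\eta^{3/2}$, the field traverses the range $1\le m\lambda\varphi\le2$. In this range $\beta\varphi^2=O(\eta)$, so that

$$\dot\varphi^2\le\frac{1+O(\eta)}{4\alpha}.$$

On the other hand, the first term of $F_1\mathcal G$ equals $\Theta/(4F_1J)$, and (10) gives $F_1\mathcal G\le1/(4F_1)+\dot\varphi^2+\mu^2\varphi^2$. Throughout the range, (9) then yields

$$\ddot\varphi\ge\Big(\frac34-O(\eta)\Big)\frac\mu{\sqrt\alpha}\ge\frac\mu{2\sqrt\alpha}.$$

The range has length $1/(\mu\sqrt\alpha)$, so $\dot\varphi^2\ge1/\alpha$ at its upper end. This is a contradiction. ∎

### C. Black holes with finite scalar amplitude

We prove (c) by a shooting argument of the type used in [16]. Fix $\varphi_H$, and vary $r_H$ so that $-1\le\varepsilon\le\varepsilon_+=C_0+3$, with $C_0$ from (26). From now on constants may depend on $A_0$ and $\varepsilon_+$.

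Equation (11) has a root with $J=1+O(\eta)$ and $\Theta\le A_0^2+O(\eta)$. By (9), this root satisfies

$$(2-\Theta-\Theta/J)\,\ddot\varphi(0)=\kappa\varphi_H\big(bA^2-\varepsilon+O(\eta)\big).\tag{34}$$

If $\ddot\varphi(0)<0$, let $(0,\rho_*)$ be the maximal interval on which the solution is monotone with $\dot\varphi<0$ and $\Theta<(1+A_0^2)/2$. The estimates (21)–(25), (27) and (28) hold on it.

**Only $\varphi$ or $\dot\varphi$ can vanish at a finite $\rho_*$.** The upper bound on $\Theta$ and Eq. (9) give $(n\dot\varphi)^\cdot\ge-C\mu\varphi_Hn$. Hence $|\dot\varphi|\le C\mu\varphi_H\rho$. It follows that $J=1+O(\eta)$ uniformly, and $\Theta\le A_0^2+O(\eta)$. So the bound on $\Theta$ is never reached.

For $\rho\le1$, Eqs. (23) and (24) keep $\dot r$ and $\dot n$ positive. For $\rho\ge1$, Eqs. (13) and (28) give $\mathcal M=1+O(\eta)$, so that $\dot r\ge v\ge c$. At a zero of $\dot n$, Eq. (7) would give $u=r^2(\mu^2\varphi^2-\dot\varphi^2)$. Both $u$ and $d$ would then be exponentially small by (28). This contradicts $u=\mathcal M/r-d(v+\dot r)$.

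All variables stay bounded on finite intervals, so the solution extends past $\rho_*$.

**There are no degenerate turning points.** Suppose that $\dot\varphi=\ddot\varphi=0$ and $\varphi>0$ at $\rho_*$. To first order around this point, (4) and (7) give

$$\mathcal G=3U^2+\tfrac23\mu^4\varphi^4,\qquad U=\frac u{r^2}-\frac{\mu^2\varphi^2}3,\qquad\dot U=-\frac{3\dot r}rU.$$

Here $U\ne0$, because $F_1\mathcal G=\mu^2\varphi$ forces $\mathcal G$ to be close to 3. Differentiating (9) gives $(1-\Theta)\dddot\varphi=18F_1U^2\dot r/r>0$. Then $\dot\varphi>0$ just before $\rho_*$, which is impossible.

Similarly, if $\ddot\varphi(0)=0$, then $\varphi=\varphi_H+\varphi_4\rho^4+\dots$ with $16(1-\Theta)\varphi_4=9F_1U^2\ddot r(0)>0$. In that case the field initially increases.

**Shooting.** Let $\mathcal Z$ be the set of parameters for which $\ddot\varphi(0)<0$ and $\varphi$ vanishes at a finite $\rho_*$. That zero is simple, by uniqueness. Let $\mathcal T$ be the set for which $\dot\varphi$ becomes positive before $\varphi$ has vanished. These sets are open and disjoint. By the preceding paragraphs, any parameter outside them has $\rho_*=\infty$.

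By (34), $\varepsilon=-1$ belongs to $\mathcal T$. For $\varepsilon=\varepsilon_+$ the bound (26) is violated, so $\rho_*\le\sqrt\eta$ and hence $y<1$ at $\rho_*$. A zero of $\dot\varphi$ there would have

$$(1-\Theta)\ddot\varphi=\kappa\varphi\big(y-\varepsilon+bA^2\chi^2+O(\eta)\big)<0.$$

This cannot happen at a first zero of $\dot\varphi$. So $\varepsilon_+$ belongs to $\mathcal Z$.

The parameter interval is connected, so some value lies in neither set and gives a global monotone solution. By (28) and the convexity of $\varphi$ at large $\rho$, both $\varphi$ and $\dot\varphi$ decay exponentially. By (13), $\mathcal M$ converges, and by (7), $n$ converges. The solution is therefore a black hole.

Finally, $1-\Theta$ is bounded below, and the estimates above inserted in (9) give $\ddot F=O(\delta\mu)=O(\eta)$. Hence $I>0$, while $H,J>0$ by (10). This completes the proof of Theorem 2. ∎

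## IV. Conclusion

We have shown that a large scalar mass changes the character of Gauss-Bonnet scalarization. For the coupling $\beta=12$ used in [7], the fundamental branch already leaves the Schwarzschild family towards larger masses, and with lower entropy, for all $m\lambda\ge4$.

For any fixed $\beta$ and a sufficiently heavy field, this behaviour extends to all monotone black holes with hyperbolic axial perturbations. They occupy a mass window of relative width less than $1/(2\sqrt{m\lambda})$ above the bifurcation point. In particular, no such black hole exists in the mass range where the Schwarzschild solution is unstable, so none can be the end state of that instability.

The mechanism is visible in (30). A heavy field is confined to a layer of proper width $(r_H/m)^{1/2}$ at the horizon. There the gravitational backreaction multiplies its kinetic term by $1-(2m\lambda\varphi)^2$. This effect, which a test-field treatment omits, outweighs the saturation of the coupling unless $\beta\gtrsim\beta_*=2^{3/2}3^{1/4}(m\lambda)^{3/2}$.

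The lower bound on $m\lambda$ in Theorem 2 is not explicit. We have not proved uniqueness at a given $\varphi_H$, and we have not analysed the radial perturbations of these solutions. Excited, non-monotone and rotating configurations are not covered. The nonlinear evolution of an unstable Schwarzschild black hole in the heavy-field regime remains open.
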